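\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Time-fractional decay by a mean value argument]{Decay estimates for time-fractional diffusion\\ by a mean value argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A33, 34A08, 35B40, 35R11.}
\keywords{Caputo derivative, decay of Lebesgue norms, extremum principle, mean value theorem.}

\begin{abstract}
We give a short and self-contained proof of the theorem of Dipierro, Valdinoci and Vespri on the decay of the $L^s$-norm for evolution equations with a Caputo derivative in time. The decay is obtained by adding a linear function of time to the norm and looking at one maximum point. No auxiliary equation, comparison principle or barrier is needed, and the constants are explicit.
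\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-fractional diffusion under a structural condition}
The purpose of this note is to simplify the proof of the general decay estimate of Dipierro, Valdinoci and Vespri, namely Theorem~1.1 in~\cite{DVV}. That result concerns nonnegative solutions of
\begin{equation}\label{IVP}
\begin{cases}
\partial_t^\alpha u+\NN[u]=0 & \text{in }\Omega\times(0,+\infty),\\
u=0 & \text{in }(\R^n\setminus\Omega)\times[0,+\infty),\\
u(\cdot,0)=u_0 & \text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, the operator $\NN$ may be nonlinear and nonlocal, and $\alpha\in(0,1)$. The Caputo derivative is normalized as in~\cite{DVV}, that is,
\begin{equation}\label{CAP}
\partial_t^\alpha f(t):=\frac{d}{dt}\int_0^t\frac{f(\tau)-f(0)}{(t-\tau)^\alpha}\,d\tau.
\end{equation}

We write $u(t)$ for $u(\cdot,t)$. All that is required of $\NN$ is that, for some $s\in(1,+\infty)$ and some $\gamma$, $C\in(0,+\infty)$, the solution satisfies
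\begin{equation}\label{SA}
\|u(t)\|_{L^s(\Omega)}^{s-1+\gamma}\le C\int_\Omega u^{s-1}(x,t)\,\NN[u](x,t)\,dx\qquad\text{for all }t>0.
\end{equation}
We refer to~\cite{DVV} for the verification of this condition for operators of $p$-Laplace, porous medium and mean curvature type, and for their space-fractional counterparts.

The solutions in~\cite{DVV} are assumed to be smooth. We need only the following part of that assumption. Call a function on $[0,+\infty)$, with values in a Banach space, \emph{admissible} if it is continuous on $[0,+\infty)$ and locally Lipschitz on $(0,+\infty)$. Solutions of~\eqref{IVP} are always understood to be admissible as $L^s(\Omega)$-valued functions of time. In particular, no differentiability is required at $t=0$ (see Remark~\ref{REG}).
\medskip

In this setting, we prove the following statement:

\begin{theorem}\label{MAIN}
Let $u$ be a nonnegative solution of~\eqref{IVP} satisfying~\eqref{SA}, and let $v(t):=\|u(t)\|_{L^s(\Omega)}$. Then, for every $t>0$,
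\begin{equation}\label{DIFF}
\partial_t^\alpha v(t)\le-\frac{v^\gamma(t)}{C}
\end{equation}
and
\begin{equation}\label{KEY}
v(t)+\frac{1-\alpha}{C}\,t^\alpha\,v^\gamma(t)\le v(0).
\end{equation}
In particular,
\begin{equation}\label{DEC}
\|u(t)\|_{L^s(\Omega)}\le\frac{C_\star}{1+t^{\alpha/\gamma}},\qquad\text{with}\quad
C_\star:=\|u_0\|_{L^s(\Omega)}+\left(\frac{C\,\|u_0\|_{L^s(\Omega)}}{1-\alpha}\right)^{1/\gamma}.
\end{equation}
\end{theorem}

Formulas~\eqref{DIFF} and~\eqref{DEC} are the two conclusions of Theorem~1.1 in~\cite{DVV}, for the same range of $\alpha$, $s$ and $\gamma$. Inequality~\eqref{KEY} is the link that we put between them.
\medskip

The proof in~\cite{DVV} rests on three results of Vergara and Zacher~\cite{VZ}. Their $L^p$-norm inequality (Corollary~3.1 there) leads to~\eqref{DIFF}. Their comparison principle (Lemma~2.6) bounds $v$ by the solution of
\begin{equation}\label{ODE}
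\partial_t^\alpha w=-\frac{w^\gamma}{C},\qquad w(0)=v(0).
\end{equation}
Their Theorem~7.1 then gives the decay of $w$. It is proved with a barrier, constant up to a suitable time and proportional to $t^{-\alpha/\gamma}$ afterwards, whose Caputo derivative has to be estimated separately in several time ranges.

Affili and Valdinoci~\cite{AV}, who also allow a classical time-derivative in the equation, gave an easier proof of the norm inequality and compared $v$ directly with this barrier. Theirs is the simplest earlier proof known to us, and it still needs a comparison lemma and the barrier computation of~\cite{VZ}. Comparison with barriers also remains the method in recent work on related problems, see e.g.~\cite{IGN,KAM}.
\medskip

Our derivation of~\eqref{DIFF} is the known one, through the Marchaud form of the derivative and H\"older's inequality (see~\cite{AV}, and also Section~2 of~\cite{IGN}). The simplification lies in the passage from~\eqref{DIFF} to~\eqref{DEC}. The difficulty in this passage is that a function with negative Caputo derivative need not be monotone, so the dissipation at earlier times cannot in general be bounded from below in terms of $v(T)$. We observe that one good earlier time is enough. As in the proof of Lagrange's theorem, we subtract from $v$ its chord on $[0,T]$. At a maximum point of the difference, the Caputo derivative of $v$ is at least that of the chord, and the value of $v$ is at least $v(T)$. These two facts give~\eqref{KEY}.

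The ingredients of this argument are classical. The sign of the Caputo derivative at a maximum point is Luchko's extremum principle~\cite{LUC}, see also~\cite{ALR,WEB}, and linear perturbations in time are customary in proofs of maximum principles. Mean value theorems for the Caputo derivative can be found in~\cite{OS,DIE}. The additional information that we exploit is the lower bound for the function itself at the intermediate point. We have not seen it used before to obtain decay estimates.

\subsection{The case of a general monotone dissipation}
The argument uses nothing about the power $r\mapsto r^\gamma$ except its sign and its monotonicity. Replacing the linear function of time by a multiple of $t^\alpha$, one also finds the best constant in~\eqref{KEY}. We record this variant, which is not needed for Theorem~\ref{MAIN}.

\begin{theorem}\label{GEN}
Let $H:[0,+\infty)\to[0,+\infty)$ be nondecreasing, and let $v$ be a nonnegative admissible function with $\partial_t^\alpha v\le-H(v)$ in $(0,+\infty)$. Then, for every $t>0$,
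\begin{equation}\label{KEY2}
v(t)+\frac{t^\alpha\,H(v(t))}{\Gamma(1+\alpha)\,\Gamma(1-\alpha)}\le v(0).
\end{equation}
\end{theorem}

For instance, the Mittag-Leffler function $v(t)=E_\alpha(-t^\alpha)$ satisfies the hypothesis with $H(r)=\Gamma(1-\alpha)\,r$, and~\eqref{KEY2} becomes the known bound
$$E_\alpha(-t^\alpha)\le\frac1{1+t^\alpha/\Gamma(1+\alpha)},$$
see Theorem~4 in~\cite{SIM} and Lemma~6.1 in~\cite{VZ}. Both sides equal $1-t^\alpha/\Gamma(1+\alpha)+o(t^\alpha)$ as $t\searrow0$, so the constant in~\eqref{KEY2} cannot be improved.

For exact solutions of $\partial_t^\alpha w=-H(w)$, inequality~\eqref{KEY2} can also be read off the Volterra form of the equation, once $w$ is known to be monotone. This monotonicity is proved in~\cite{FLLX} for regular $H$. For continuous, strictly increasing $H$ with $H(0)=0$ it is proved by Shi and Zhou~\cite{SZ}, who also determine the asymptotics of $w$ and show that nonnegative subsolutions tend to zero. Our proof uses neither the existence nor the monotonicity of $w$.
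\medskip

The next section contains the proofs, which rely on none of the results quoted above.

\section{Proofs}

We start from the classical Marchaud form of the Caputo derivative (see e.g.~\cite{WEB}). Since we use it at every positive time, and for functions that are merely admissible, we include a proof.

\begin{lemma}\label{LEM}
If $f$ is admissible, then $\partial_t^\alpha f(t)$ exists for every $t>0$, and
\begin{equation}\label{MAR}
\partial_t^\alpha f(t)=\frac{f(t)-f(0)}{t^\alpha}+\alpha\int_0^t\frac{f(t)-f(\tau)}{(t-\tau)^{1+\alpha}}\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$ and set $g(\tau):=f(t)-f(\tau)$. By admissibility, there is $L$ such that $\|g(\tau)\|\le L\,|t-\tau|$ on $[0,2t]$. Let $k(r):=r^{-\alpha}$ for $r>0$ and $k(r):=0$ for $r\le0$. For $r\in(0,2t)$,
$$\int_0^r\frac{f(\tau)-f(0)}{(r-\tau)^\alpha}\,d\tau=\frac{r^{1-\alpha}}{1-\alpha}\,\big(f(t)-f(0)\big)-\int_0^{2t}k(r-\tau)\,g(\tau)\,d\tau.$$
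At $r=t$, the derivative of the first term on the right is the first term in~\eqref{MAR}. The difference quotient of the second term, sign included, is
$$\int_0^{2t}\frac{k(t-\tau)-k(t+h-\tau)}{h}\,g(\tau)\,d\tau,\qquad 0<|h|<\frac t2.$$
The integrand vanishes for $\tau>t+2|h|$. The range $|\tau-t|\le2|h|$ contributes at most $4L\int_0^{3|h|}k(r)\,dr$ in norm, which tends to zero with $h$. For $\tau<t-2|h|$, the mean value theorem bounds the norm of the integrand by $4L\,(t-\tau)^{-\alpha}$. Hence, by dominated convergence, the quotient tends to the last term in~\eqref{MAR}.
\end{proof}

Lemma~\ref{LEM} applies to $u$, with values in $L^s(\Omega)$, and also to $v$, which is admissible by the triangle inequality. If the derivative in~\eqref{IVP} is read pointwise in $x$, it agrees a.e.\ in $\Omega$ with the $L^s(\Omega)$-valued one, since the two are limits of the same difference quotients.

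\subsection{Proof of Theorem~\ref{MAIN}}
We first prove~\eqref{DIFF} at a given $t>0$. If $v(t)=0$, then~\eqref{MAR} gives $\partial_t^\alpha v(t)\le0$, as required. Otherwise, the function $\phi:=(u(t)/v(t))^{s-1}$ has unit norm in $L^{s/(s-1)}(\Omega)$ and satisfies $\int_\Omega\phi\,u(t)\,dx=v(t)$. Thus, by H\"older's inequality,
$$v(t)-v(\tau)\le\int_\Omega\phi\,\big(u(t)-u(\tau)\big)\,dx\qquad\text{for all }\tau\in[0,t].$$
Inserting this into~\eqref{MAR}, and then using~\eqref{IVP} and~\eqref{SA}, we get
$$\partial_t^\alpha v(t)\le\int_\Omega\phi\,\partial_t^\alpha u(t)\,dx=-\frac1{v^{s-1}(t)}\int_\Omega u^{s-1}(x,t)\,\NN[u](x,t)\,dx\le-\frac{v^\gamma(t)}C.$$

Now we prove~\eqref{KEY} at a given time $T>0$. Let
$$\lambda:=\frac{v(0)-v(T)}T\qquad\text{and}\qquad f(\tau):=v(\tau)+\lambda\tau.$$
Since $f(0)=f(T)$, the maximum of $f$ over $[0,T]$ is attained at some $t\in(0,T]$. At this point both terms in~\eqref{MAR} are nonnegative, and so
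$$0\le\partial_t^\alpha f(t)=\partial_t^\alpha v(t)+\frac{\lambda\,t^{1-\alpha}}{1-\alpha}\le-\frac{v^\gamma(t)}C+\frac{\lambda\,t^{1-\alpha}}{1-\alpha}.$$
In particular $\lambda\ge0$, and then $f(t)\ge f(T)$ gives $v(t)\ge v(T)$. Consequently,
$$\frac{v^\gamma(T)}C\le\frac{v^\gamma(t)}C\le\frac{\lambda\,T^{1-\alpha}}{1-\alpha}=\frac{v(0)-v(T)}{(1-\alpha)\,T^\alpha},$$
which is~\eqref{KEY}.

Finally, each of the two terms on the left of~\eqref{KEY} is at most $v(0)$. Hence, for every $t>0$,
$$v(t)\le v(0)\qquad\text{and}\qquad t^{\alpha/\gamma}\,v(t)\le\left(\frac{C\,v(0)}{1-\alpha}\right)^{1/\gamma}.$$
The sum of these two inequalities gives~\eqref{DEC}.\hfill$\Box$

\begin{remark}\label{REG}{\rm
If $v(0)>0$, then~\eqref{KEY} and the continuity of $v$ give $v(0)-v(t)\ge c\,t^\alpha$ for some $c>0$ and all small $t$. A solution with nontrivial datum is therefore never Lipschitz in $L^s(\Omega)$ up to the initial time. For this reason smoothness has to be understood for positive times, and admissibility asks only for continuity at $t=0$.
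}\end{remark}

\subsection{Proof of Theorem~\ref{GEN}}
Let $\kappa:=\Gamma(1+\alpha)\,\Gamma(1-\alpha)$. Euler's Beta integral gives $\int_0^t\tau^\alpha(t-\tau)^{-\alpha}\,d\tau=\kappa t$, so that $\partial_t^\alpha t^\alpha=\kappa$ by~\eqref{CAP}. Given $T>0$, we set
$$\lambda:=\frac{v(0)-v(T)}{T^\alpha}\qquad\text{and}\qquad f(\tau):=v(\tau)+\lambda\tau^\alpha.$$
This function is admissible and $f(0)=f(T)$, so its maximum over $[0,T]$ is attained at some $t\in(0,T]$. By~\eqref{MAR},
$$0\le\partial_t^\alpha f(t)\le-H(v(t))+\kappa\lambda.$$
As before, this forces $\lambda\ge0$, and thus $v(t)\ge v(T)$. We conclude that $H(v(T))\le H(v(t))\le\kappa\lambda$, which is~\eqref{KEY2} at time $T$.\hfill$\Box$

\end{document}
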